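# Boundary driven waveguide arrays: Divergence of the threshold series and uniform bounds for the saddle-node bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a semi-infinite discrete nonlinear Schrödinger equation driven at its edge with a frequency $\Delta>2$ in the upper forbidden band. Its supratransmission threshold is identified with a saddle-node bifurcation of static solitons. Susanto expanded the critical amplitude in powers of $1/\Delta$ and conjectured that the series converges uniformly on the whole band. We show that the conjecture is false. There is a number $\Delta_c\in(2,3)$ such that the series converges to the critical amplitude for $\Delta>\Delta_c$ and diverges for $2\le\Delta<\Delta_c$. The critical amplitude is analytic at every real $\Delta>2$, and the obstruction is found at a complex frequency. We also replace the series by explicit approximations that bound the critical amplitude alternately from below and above. The relative error of the $j$th one is at most $\sqrt{27}\,6^j/((j+1)!\,(j+2)!)$ for all $\Delta>2$.

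## 1. Introduction

A nonlinear chain shaken at one end with a frequency in its band gap responds with an evanescent wave, provided that the shaking is weak. Geniet and Leon [1] found that energy starts to enter the chain once the amplitude passes a threshold, an effect they named nonlinear supratransmission.

Khomeriki [2] studied the effect in optical waveguide arrays governed by

$$
i\frac{\partial\psi_n}{\partial z}=-\psi_{n+1}-\psi_{n-1}-\gamma|\psi_n|^2\psi_n,\qquad \psi_0=Ae^{i\Delta z}, \tag{1.1}
$$

where $n\ge1$ and $\gamma>0$. Near the band edge $\Delta=2$ he obtained the approximate threshold $\sqrt{2(\Delta-2)/\gamma}$. Susanto [3] treated the limit of small $\epsilon=1/\Delta$. He showed that a stable and an unstable static soliton merge in a saddle-node bifurcation at

$$
A_{\rm th}=\frac{2}{\sqrt{27\gamma\epsilon^{3}}}-\frac{\epsilon^{1/2}}{\sqrt{3\gamma}}-\frac{13\sqrt3}{36\sqrt\gamma}\,\epsilon^{5/2}+\cdots . \tag{1.2}
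$$

He also conjectured [3, Sections 1 and 2.4] that the full series converges uniformly to the threshold on $0<\epsilon\le1/2$.

**Remark 1.1.** As in [3], $A_{\rm th}(\Delta)$ is the amplitude at which the branch of static solitons issuing from zero first turns back. Our results concern this number, and not the dynamics of (1.1) above it.

Turning points also serve as transmission thresholds for Klein–Gordon chains [4], saturable arrays [5] and lattices with nonlinear coupling [6]. Anghel-Vasilescu et al. [7] locate thresholds of continuous media by maximizing a truncated series built on the linear evanescent wave. Our starting point is the lattice form of that idea, namely Poincaré's parametrization of the stable manifold, which was applied to the present cubic map in [8]. For undriven solitons, Tsiantou et al. [9] recently reported that weak-coupling series have a small radius of convergence. To our knowledge, the conjecture of [3] has remained open.

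Our main aim is to disprove it (Theorem 2.4). Our second aim is to give approximations that do converge on the whole band, with explicit errors (Theorem 2.3).

The strategy for the disproof is as follows. If (1.2) converged on the whole band, the position of the turning point along its branch would extend holomorphically to the disc $|\epsilon^2|<1/4$, and its reciprocal would be bounded there. Classical function theory then restricts the value and the derivative of this extension. We exhibit one complex frequency at which no turning point satisfies both restrictions.

Subsection 2.1 constructs the turning point for every $\Delta>2$, and Subsection 2.2 derives the uniform approximations. Subsection 2.3 proves divergence, using finite estimates verified in Subsection 2.4. Conclusions are given in the last section.

## 2. Existence and approximation of the threshold amplitude

### 2.1. Existence analysis

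Setting $\psi_n=\phi_ne^{i\Delta z}$ with real $\phi_n$ gives

$$
\Delta\phi_n-\phi_{n+1}-\phi_{n-1}=\gamma\phi_n^3,\qquad \phi_0=A. \tag{2.1}
$$

We write $\tau=\Delta^2$, $t=1/\tau=\epsilon^2$ and $\mu=\Delta^2-4$. Let $q\in(0,1)$ solve $q+1/q=\tau-2$, so that $\mu=(1-q)^2/q$. We look for decaying solutions of the form

$$
\phi_n=\sqrt{\Delta\mu/\gamma}\;w(q^n\xi),\qquad w(\xi)=\sqrt\xi\,p(\xi),\qquad p(\xi)=\sum_{k\ge0}(-1)^ke_k\xi^k, \tag{2.2}
$$

with $e_0=1$. The difference equation in (2.1) holds if

$$
\Delta w(\xi)-w(q\xi)-w(\xi/q)=\Delta\mu\,w(\xi)^3, \tag{2.3}
$$

that is, if

$$
m_ke_k=\sum_{i+j+l=k-1}e_ie_je_l,\qquad m_k=\frac{(1-q^k)(1-q^{k+1})}{q^{k-1}(1-q)(1-q^2)}. \tag{2.4}
$$

The divisors satisfy

$$
m_0=0,\qquad m_1=1,\qquad m_{k+1}=(\tau-2)m_k-m_{k-1}+1. \tag{2.5}
$$

Thus $m_k$ is a monic polynomial in $\tau$ of degree $k-1$, equal to $k(k+1)/2$ at $\tau=4$. Its zeros correspond to $|q|=1$, so they lie in $[0,4)$. For $\tau>4$ we have $m_{k+1}\ge m_k/q$.

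The recursions make sense for complex $t$. They give the following tail estimate:

$$
\text{if }\ \sum_{j<k}|e_j|r^j\le E\ \text{ and }\ \max_{j<k}|e_j|r^j\le E_*,\quad\text{then}\quad |e_k|r^k\le\frac{rE^2E_*}{|m_k|}. \tag{2.6}
$$

For real $\Delta>2$ we also use the average

$$
\langle f\rangle(\xi)=\sum_{j\ge1}\pi_jf(q^j\xi),\qquad \pi_j=(1-q^2)(1-q^j)q^{j-1}>0 .
$$

Summing geometric series gives $\langle\xi^k\rangle=\xi^k/m_{k+1}$, and in particular $\langle1\rangle=1$. Hence (2.4) is equivalent to

$$
p=1-\xi\langle p^3\rangle. \tag{2.7}
$$

**Lemma 2.1.** *Let $\mathbb D=\{|t|<1/4\}$. Then $|e_k(t)|\le e_k(|t|)\le1$ on $\mathbb D$, and $p$ is holomorphic in $(\xi,t)\in\mathbb C\times\mathbb D$. For real $\Delta>2$ we have $1-\xi\le p\le1$ on $[0,1]$.*

*Proof.* By the location of the zeros of $m_k$, the Taylor coefficients of $1/m_k$ in $t$ are nonnegative. The same then holds for $e_k$, and induction gives $e_k(1/4)=1$.

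For $0<t<1/4$, the bound $m_k\ge q^{1-k}$ shows that $F(r)=\sum e_kr^k$ satisfies $F(r)\le1+rF(qr)^3$. Since $F$ is finite for $r<1$, it is finite everywhere. This proves holomorphy.

Finally, $0\le p\le1$ for small $\xi\ge0$. By (2.7), these bounds on $[0,q\xi]$ imply $1-\xi\le p(\xi)\le1$. Induction over growing intervals covers $[0,1]$. ∎

With $\theta=\xi\,\partial_\xi$ we have $\theta w=\frac12\sqrt\xi\,N$, where

$$
N=\sum_{k\ge0}a_k\xi^k=1-3\xi+5e_2\xi^2-\cdots,\qquad a_k=(-1)^k(2k+1)e_k .
$$

Turning points of the branch (2.2) are therefore zeros of $N$.

**Theorem 2.2.** *For every $\Delta>2$, the function $N$ has a first positive zero $\xi_*$. This zero is simple and $\xi_*\le1$. The branch (2.2) has a nondegenerate turning point there, with*

$$
A_{\rm th}=\sqrt{\Delta\mu/\gamma}\;w(\xi_*)=\sqrt{\Delta\mu/\gamma}\;\max_{[0,1]}w. \tag{2.8}
$$

*Moreover $\frac4{27}\Delta\mu\le\gamma A_{\rm th}^2\le\frac14\Delta\mu$, and $\gamma A_{\rm th}^2\sim2(\Delta-2)$ as $\Delta\to2$.*

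*Proof.* Subscripts denote values at $q^n\xi$. Let $(\mathcal Lf)_n=V_nf_n-f_{n+1}-f_{n-1}$ with bounded $V$. If $y$ decays exponentially and $\mathcal Ly=0$, summation by parts gives, for bounded $f$,

$$
\sum_{n\ge1}y_n(\mathcal Lf)_n=y_0f_1-y_1f_0. \tag{2.9}
$$

We compare $w$ with the Ablowitz–Ladik soliton [10]. Put

$$
P=\frac1{1+\xi},\qquad W=\sqrt\xi\,P,\qquad x=\mu W^2,\qquad g(y)=\frac{y^3}{1+\mu y^2}.
$$

Then $W$ solves (2.3) with $g(W)$ in place of the cube. Let $\mathcal L_W$ have the potential $V=\Delta-\Delta\mu g'(W)$, and let $\mathcal L_w$ have $V=\Delta-3\Delta\mu w^2$. The functions $X=\theta W$ and $\chi=\theta w$ satisfy $\mathcal L_WX=0$ and $\mathcal L_w\chi=0$. Also $X>0$ on $(0,1)$ and $X(1)=0$.

*Step 1: $w\le W$ on $[0,1]$.* The difference $d=W-w$ is nonnegative near $0$, because $e_2<1$. Suppose that $d\ge0$ on $[0,q\xi]$, where $\xi\le1$. On this interval $x<1$, and $g$ is convex for $0\le y\le\sqrt{3/\mu}$. Hence, for $n\ge1$,

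$$
\mathcal L_Wd\le\Delta\mu\,[\,g(W)-g(w)-g'(W)(W-w)\,]\le0 .
$$

By (2.9), $X_1d_0\ge X_0d_1\ge0$. The claim follows by induction over intervals.

*Step 2: a lower bound.* Let $h=P^3/(1+x)$. The analogue of (2.7) for $W$ is $P=1-\xi\langle h\rangle$. It holds near $0$ by comparing power series, and on $[0,1]$ by analyticity. The weights $\nu_j=\pi_jh(q^j\xi)/P(\xi)$ therefore sum to one. By Step 1,

$$
p\ge1-\xi\langle P^3\rangle=P\Big(1-\xi\sum_j\nu_j\,x(q^j\xi)\Big).
$$

Since $h$ decreases on $[0,1]$, Chebyshev's sum inequality gives $\sum\nu_jq^j\le\sum\pi_jq^j=1/m_2\le1/3$. The function $x$ is increasing and concave on $[0,1]$, and $x(\xi/3)\le\frac34x(\xi)$. Jensen's inequality now yields

$$
w\ge W\big(1-\tfrac34\xi x\big)\quad\text{on }[0,1]. \tag{2.10}
$$

*Step 3: $N$ vanishes in $(0,1]$.* For $\xi\le q$ we have $x\le1-q$, so $\xi(1+x)\le1$. Then (2.10) gives $w\ge W(1+x/4)/(1+x)$, and hence

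$$
3w^2\ge W^2\frac{3+x}{(1+x)^2}=g'(W).
$$

Suppose that $\chi>0$ on $(0,1]$, and take $\xi=1$. Then $\mathcal L_W\chi=\Delta\mu(3w^2-g'(W))\chi\ge0$, whereas (2.9) gives $\sum X_n(\mathcal L_W\chi)_n=-X_1\chi_0<0$. This contradiction shows that $\xi_*$ exists and is at most $1$.

*Step 4: the turning point.* We use the standard argument for convex nonlinearities (see [11]). At $\xi=\xi_*$ we have $\chi_0=0$ and $\chi_n>0$ for $n\ge1$. Since $\mathcal L_w\theta^2w=6\Delta\mu w\chi^2>0$, identity (2.9) gives $\theta^2w(\xi_*)<0$. Thus the zero is simple.

If $\sqrt{\Delta\mu/\gamma}\,v_n$ is any nonnegative decaying solution of the difference equation, then

$$
\mathcal L_w(v-w)=\Delta\mu(v-w)^2(v+2w)\ge0,
$$

so $v_0\le w(\xi_*)$ by (2.9). The profiles with $\xi\in[0,1]$ are nonnegative, which proves (2.8). The remaining claims follow from $\sqrt\xi(1-\xi)\le w\le W$ and from (2.10) at $\xi=1$. ∎

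As $\epsilon\to0$ we have $\xi_*\to1/3$ and $\phi_1\sim1/\sqrt{3\gamma\epsilon}$ at the turning point. This is the bifurcation of [3].

### 2.2. Uniform approximation

Define polynomials and amplitudes by

$$
p_0=1,\qquad p_{j+1}=1-\xi\langle p_j^3\rangle,\qquad A_j=\sqrt{\Delta\mu/\gamma}\;\max_{[0,1]}\sqrt\xi\,p_j(\xi).
$$

Their coefficients follow from $\langle\xi^k\rangle=\xi^k/m_{k+1}$. For example, $A_1=2\sqrt{\Delta(\Delta^2-4)/(27\gamma)}$ and

$$
p_2=1-\xi+\frac{3\xi^2}{m_2}-\frac{3\xi^3}{m_3}+\frac{\xi^4}{m_4}.
$$

**Theorem 2.3.** *For every $\Delta>2$ we have $A_1\le A_3\le\dots\le A_{\rm th}\le\dots\le A_4\le A_2$, and*

$$
\left|\frac{A_j}{A_{\rm th}}-1\right|\le\frac{\sqrt{27}}2\,\frac{3^j}{m_1m_2\cdots m_{j+1}}\le\frac{\sqrt{27}\;6^j}{(j+1)!\,(j+2)!}.
$$

*Proof.* On $[0,1]$, the map $f\mapsto1-\xi\langle f^3\rangle$ preserves the set $0\le f\le1$, reverses order and fixes $p$. Thus $p_1\le p_3\le\dots\le p\le\dots\le p_2\le p_0$, and (2.8) gives the ordering of the amplitudes.

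Next, $|p_1-p_0|=\xi$ and $|p_{j+1}-p_j|\le3\xi\langle|p_j-p_{j-1}|\rangle$. By induction,

$$
|p-p_j|\le|p_{j+1}-p_j|\le\frac{3^j\xi^{j+1}}{m_1\cdots m_{j+1}}.
$$

It remains to use $\max_{[0,1]}w\ge2/\sqrt{27}$ and $m_k\ge k(k+1)/2$. ∎

For large $\Delta$ the relative error is $\mathcal O(\Delta^{-j(j+1)})$. Hence $A_2$ already has the order of accuracy of the three terms in (1.2).

### 2.3. Convergence analysis

By (2.8),

$$
A_{\rm th}=\gamma^{-1/2}\epsilon^{-3/2}\beta(t),\qquad \beta(t)=\sqrt{(1-4t)\,\xi_*(t)}\;p(\xi_*(t),t).
$$

The first zero of $N$ is simple, also at $t=0$, where $N=1-3\xi$. Therefore $\xi_*$ and $\beta$ are real analytic on $[0,1/4)$. By uniqueness of asymptotic expansions, (1.2) is $\gamma^{-1/2}\epsilon^{-3/2}$ times the Taylor series of $\beta$. Indeed, $e_2=3t+3t^2+\cdots$ and $e_3=3t^2+\cdots$ give

$$
\beta=\frac2{\sqrt{27}}\Big(1-\frac32t-\frac{13}8t^2+\cdots\Big).
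$$

**Theorem 2.4.** *The radius of convergence $R$ of the Taylor series of $\beta$ satisfies $1/9<R<1/4$. Thus $\Delta_c=R^{-1/2}$ lies in $(2,3)$. The series (1.2) converges to $A_{\rm th}$ for $\Delta>\Delta_c$ and diverges for $2\le\Delta<\Delta_c$.*

The proof needs three lemmas.

**Lemma 2.5.** *If $t\in\mathbb D$ and $N(\xi,t)=0$, then $\eta=1/\xi$ satisfies $|\eta-1.15|<3.43$.*

*Proof.* Put $r=|\eta|$. The claim is clear for $r<2.28$. Otherwise, Lemma 2.1 gives

$$
|\eta-3|\le\sum_{k\ge2}(2k+1)r^{1-k}=\frac5{r-1}+\frac2{(r-1)^2}=:\rho(r).
$$

In particular $r-3\le\rho(r)$, which forces $r<4.57$. Now

$$
|\eta-1.15|^2=\tfrac{37}{60}r^2+\tfrac{23}{60}|\eta-3|^2-2.1275\le\tfrac{37}{60}r^2+\tfrac{23}{60}\rho(r)^2-2.1275 .
$$

The right side is convex in $r$. It is below $11.7<3.43^2$ at both $r=2.28$ and $r=4.57$. ∎

Analyticity of a critical value does not in general imply analyticity of the critical point. The next lemma shows that it does here. Its second step is the scarcity argument for analytic multifunctions (see [12]).

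**Lemma 2.6.** *If $R\ge1/4$, then $1/\xi_*$ extends to a holomorphic function $\eta$ on $\mathbb D$, and $N(1/\eta(t),t)=0$ wherever $\eta(t)\ne0$.*

*Proof.* Let $S$ be the irreducible component of $\{N=0\}\subset\mathbb C\times\mathbb D$ that contains the graph of $\xi_*$ near $t=0$. Write $S_t$ for its fibers. The identity theorem gives $(1-4t)\xi p^2=\beta^2$ on all of $S$.

*Step 1: $S_t=\{\xi_*(t)\}$ for small real $t>0$.* Below, $C$ denotes constants independent of $\epsilon$ and $\xi$. Take $\xi\in S_t$ and set

$$
u_n=\sqrt\mu\,q^{n/2}\sqrt\xi\,p(q^n\xi),
$$

with the square root of $\xi$ chosen so that $\epsilon u_0=\beta(t)$. By (2.3),

$$
u_n-u_n^3=\epsilon(u_{n+1}+u_{n-1}),\qquad n\ge1 .
$$

The number $M=\max_{n\ge1}|u_n|$ obeys $M^3\le M+\beta+2\epsilon M$, so $M\le2$. For $n\ge2$ it follows that $u_n$ is within $C\epsilon$ of $0$ or $\pm1$. In particular $|1-3u_n^2|\ge1/2$ for these $n$.

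Let $J_u$ be the tridiagonal matrix on the sites $n\ge2$ with diagonal entries $1-3u_n^2$ and off-diagonal entries $-\epsilon$. By the Neumann series, $J_u$ is invertible and $|(J_u^{-1})_{2n}|\le C(C\epsilon)^{n-2}$. The sequence $q^{n/2}N(q^n\xi)$ is a nonzero decaying solution of the linearized equation, and it vanishes at $n=0$. Eliminating the sites $n\ge2$ gives

$$
1-3u_1^2=\epsilon^2(J_u^{-1})_{22}. \tag{2.11}
$$

Since also $u_1-u_1^3=2/\sqrt{27}+\mathcal O(\epsilon)$, we get $u_1=1/\sqrt3+\mathcal O(\epsilon^2)$.

Let $v$ be the corresponding sequence for $\xi_*$, and put $d=u-v$. Subtracting the two identities (2.11) and using the resolvent identity gives

$$
|d_1|\le\sum_{n\ge2}(C\epsilon)^{2n-2}|d_n| .
$$

On the other hand, $d_0=0$ and $\epsilon|d_{n+1}+d_{n-1}|\le C|d_n|$. Hence $|d_n|\le(C/\epsilon)^{n-1}|d_1|$. Together these bounds give $|d_1|\le C\epsilon|d_1|$, so $d\equiv0$ for small $\epsilon$. Letting $n\to\infty$ in $q^{-n/2}u_n=q^{-n/2}v_n$ yields $\xi=\xi_*$.

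*Step 2: every fiber has at most one point.* The sets $K_t=\{0\}\cup\{1/\xi:\xi\in S_t\}$ are uniformly bounded by Lemma 2.5, and they have a closed graph. Therefore

$$
U(t)=\max_{a,b\in K_t}\log|ab(a-b)|
$$

is upper semicontinuous.

Suppose that $U(t_0)$ is finite and attained at $(a,b)$. By Weierstrass preparation, the points of $K_t$ near $a$ and near $b$ are the roots $\alpha_i(t)$ and $\alpha'_j(t)$ of two monic polynomials with holomorphic coefficients. Let their degrees be $k$ and $l$. The product $\Pi=\prod_{i,j}\alpha_i\alpha'_j(\alpha_i-\alpha'_j)$ is holomorphic near $t_0$. Moreover $U\ge(kl)^{-1}\log|\Pi|$, with equality at $t_0$. Thus $U$ is subharmonic.

By Step 1, $U=-\infty$ on a segment. A segment is not polar [13], so $U\equiv-\infty$. Hence $K_t$ has at most one nonzero point. Call it $\eta(t)$, and put $\eta(t)=0$ if there is none.

Where $\eta\ne0$, it is the only root of a Weierstrass polynomial, and so it is holomorphic. At its zeros it is continuous, because the graph is closed. Radó's theorem states that a continuous function which is holomorphic off its zero set is holomorphic. This completes the proof. ∎

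In the last lemma we regard $N$ as a function of $\xi$ and $\tau$.

**Lemma 2.7.** *(a) At $\tau_0=43/8$ we have $\xi_*<0.67$.*

*(b) At $\tau_1=4.685-1.085i$, every zero of $N$ in the disc $|\xi-0.8|\le0.61$ satisfies $|N_\tau|>2|\xi|^2|N_\xi|$.*

The proof is given in Subsection 2.4.

*Proof of Theorem 2.4.* We begin with the lower bound. At $t=1/9$ we have $e_2=3/8$, $e_3=33/448$, $e_4<0.00902$, $m_5=2640$ and $q<1/6$. Induction using (2.6) with $(r,E,E_*)=(1,2.5,1)$ gives $e_k\le6.25\cdot6^{5-k}/2640$ for $k\ge5$. Consequently,

$$
\sum_{k\ge2}(2k+1)e_k(5/8)^k<0.871+0.003<\tfrac78=\min_{|\xi|=5/8}|1-3\xi| .
$$

By Lemma 2.1 and Rouché's theorem, $N$ has exactly one zero in $|\xi|<5/8$ for all $t$ in a disc slightly larger than $|t|\le1/9$. This zero is holomorphic, does not vanish, and continues $\xi_*$. Hence $R>1/9$.

Now suppose that $R\ge1/4$, and let $\eta$ be given by Lemma 2.6. By analyticity, $\eta=1/\xi_*$ on $[0,1/4)$. By Lemma 2.5, $\eta$ maps $\mathbb D$ into the disc with diameter $[-2.28,4.58]$. The point $1/\tau_1$ lies in $\mathbb D$, since $|\tau_1|^2=23.12645$. The Schwarz–Pick lemma therefore gives

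$$
\Big|\frac{d\eta}{d\tau}(\tau_1)\Big|\le\frac{4\cdot3.43}{|\tau_1|^2-16}<2. \tag{2.12}
$$

To locate $\eta(\tau_1)$, introduce

$$
\Lambda=\frac{4.58-\eta}{2.28+\eta},\qquad \omega=\frac{11}{75}\,\frac{\tau+4}{\tau-4}.
$$

The variable $\omega$ maps $\mathbb D$ onto the right half-plane and equals $1$ at $\tau_0$. The function $\Lambda$ has positive real part and is real for real $\omega$. Herglotz's representation, symmetrized under complex conjugation, gives a probability measure $\nu$ on $[0,1]$ such that

$$
\Lambda=\Lambda(\tau_0)\int_0^1\frac{d\nu(c)}{c\,\omega+(1-c)\,\omega^{-1}} .
$$

At $\tau_1$, both $\omega$ and $\omega^{-1}$ have real part greater than $0.634$. The integrand thus lies in the disc with diameter $[0,1/0.634]$. Lemma 2.7(a) gives $0<\Lambda(\tau_0)<0.8185$. By convexity, $\Lambda(\tau_1)$ lies in the disc with diameter $[0,1.292]$.

It follows that $\eta(\tau_1)\ne0$, and that

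$$
\xi=\frac1{\eta(\tau_1)}=\frac{1+\Lambda(\tau_1)}{4.58-2.28\,\Lambda(\tau_1)}
$$

lies in the disc with diameter $[0.218,1.403]$. This disc is contained in $|\xi-0.8|\le0.61$.

Differentiating $N(1/\eta,\tau)=0$ gives $N_\tau=\xi^2N_\xi\,d\eta/d\tau$. By (2.12), $|N_\tau|\le2|\xi|^2|N_\xi|$ at this zero, which contradicts Lemma 2.7(b). Hence $R<1/4$.

For $0<t<R$, the sum of the series is $\beta(t)$ by real analyticity. For $t>R$, its terms are unbounded. ∎

### 2.4. Explicit estimates

We now prove Lemma 2.7. The coefficients listed below are rounded values of numbers in $\mathbb Q(i)$, obtained by direct arithmetic from (2.4) and (2.5). All infinite tails are bounded by inequalities.

*Proof of (a).* At $\tau_0$, the coefficients $e_2,\dots,e_7$ are

$$
0.685714,\quad0.342494,\quad0.132198,\quad0.041384,\quad0.010896,\quad0.002478 .
$$

Also $m_8>4065$ and $q<1/3$. Induction using (2.6) with $(r,E,E_*)=(1,3.3,1)$ gives $e_k\le10.9\cdot3^{8-k}/4065$ for $k\ge8$.

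At $\xi=0.67$, the terms of $N$ with $k\le7$ add up to less than $-0.0031$. The remaining terms have absolute sum less than $0.0025$. So $N(0.67)<0$. ∎

*Proof of (b).* A dot denotes $\partial_\tau$. Differentiating the recursions gives

$$
m_k\dot e_k=3\sum_{i+j+l=k-1}e_ie_j\dot e_l-\dot m_ke_k,\qquad \dot m_{k+1}=(\tau-2)\dot m_k+m_k-\dot m_{k-1}. \tag{2.13}
$$

The table lists values at $\tau_1$. The errors are below $10^{-5}$ for $a_k$, $10^{-3}$ for $\dot a_k$, and $10^{-4}$ for the numbers $Q_j$ defined in (2.15).

| $k$ | $m_k$ | $a_k$ | $\dot a_k$ | $Q_{k-2}$ |
|---|---|---|---|---|
| 2 | $3.685-1.085i$ | $3.74582+1.10291i$ | $-0.854-0.551i$ | $-0.1080-0.5133i$ |
| 3 | $8.717-6.911i$ | $-2.32866-2.37772i$ | $0.968+2.191i$ | $-0.3643+0.6838i$ |
| 4 | $13.221-26.930i$ | $0.22760+2.05820i$ | $0.821-2.576i$ | $0.5706-0.1808i$ |
| 5 | $-1.437-79.741i$ | $0.61820-0.79683i$ | $-1.786+0.864i$ | $-0.2784-0.1372i$ |
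| 6 | $-102.60-185.62i$ | $-0.40436+0.02615i$ | $0.991+0.446i$ | $0.0609+0.1504i$ |
| 7 | $-474.43-307.32i$ | $0.09273+0.10415i$ | $-0.106-0.468i$ | $0.0605-0.0372i$ |
| 8 | $-1503.7-124.8i$ | $0.00978-0.04105i$ | $-0.122+0.131i$ | $0.0063-0.0015i$ |
| 9 | $-3697.4+1603.8i$ | $-0.01084+0.00368i$ | $0.057+0.011i$ | $0.0145+0.0002i$ |
| 10 | $-6683+8443i$ | $0.00211+0.00187i$ | | $0.0040-0.0034i$ |
| 11 | $-5084+28315i$ | $0.00016-0.00062i$ | | $0.0002-0.0006i$ |

*Step 1: truncation.* We have $|m_{10}|>10700$ and $|m_{12}|>76800$. Since $|\tau_1-2|>2.89$, induction in (2.5) gives $|m_{k+1}|\ge2.4|m_k|$ for $k\ge10$.

For $k\le11$, the numbers $2^k|e_k|$ have sum below $20.9$ and maximum below $3.81$. Induction using (2.6) with $(r,E,E_*)=(2,21,3.81)$ yields $2^k|e_k|\le3361/|m_k|$ for all $k\ge1$. In particular, $2^k|e_k|\le0.044\cdot2.4^{12-k}$ for $k\ge12$.

Let $\tilde N$ be the polynomial of degree 11 whose coefficients are $1$, $-3$ and the tabulated decimals $a_k$. For $|\xi|\le r\le1.41$, summing the tail gives

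$$
|N-\tilde N|\le\mathcal E(r):=10^{-5}\sum_{k=2}^{11}r^k+1.62\,(r/2)^{12}. \tag{2.14}
$$

We will use $\mathcal E(0.935)<0.00025$, $\mathcal E(0.995)<0.00047$ and $\mathcal E(1.41)<0.026$.

*Step 2: a nearly double zero.* Put $\xi_0=0.79+0.42i$, so that $|\xi_0|<0.895$. Polynomial division gives

$$
\tilde N=n_0+n_1(\xi-\xi_0)+(\xi-\xi_0)^2Q(\xi),\qquad Q(\xi)=\sum_{j=0}^9Q_j(\xi-0.8)^j, \tag{2.15}
$$

where

$$
n_0\approx-(2.9+2.1i)\cdot10^{-4},\qquad n_1\approx(-3.9+0.8i)\cdot10^{-3},\qquad Q(\xi_0)\approx-0.503-0.621i .
$$

Thus $|n_0|<0.0004$, $|n_1|<0.005$ and $0.79<|Q(\xi_0)|<0.8$.

With $u=\xi-0.8$, the polynomial $(1+(0.6+0.5i)u)\,Q$ has a constant term of modulus greater than $0.52$. The moduli of its other coefficients are successively less than

$$
0.366,\ \ 0.05,\ \ 0.16,\ \ 0.081,\ \ 0.087,\ \ 0.062,\ \ 0.02,\ \ 0.014,\ \ 0.005,\ \ 0.001 .
$$

For $|u|\le0.61$ we obtain $|Q|>(0.52-0.302)/1.48>0.14$.

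On the smaller disc $|\xi-\xi_0|\le0.1$ we have $|u|<0.521$. There the table gives $|Q'|<1.8$, and hence $|Q|>0.61$.

*Step 3: location of the zeros.* Let $\xi$ be a zero of $N$ with $|u|\le0.61$, and put $\delta=|\xi-\xi_0|$. If $\delta\ge0.515$, then (2.14) and (2.15) give

$$
|Q(\xi)|\le\frac{0.0004+0.005\delta+0.026}{\delta^2}<0.11,
$$

which is impossible. For $0<\delta\le0.515$ they give

$$
|Q(\xi)|\le H(\delta):=\frac{0.0004+0.005\delta+\mathcal E(0.895+\delta)}{\delta^2}.
$$

The function $H$ is a nonnegative combination of integer powers of $\delta$, so it is convex. We have $H(0.515)<0.11$, $H(0.1)<0.14$ and $H(0.04)<0.54$. The bound $|Q|>0.14$ therefore excludes $\delta\in[0.1,0.515]$, and the bound $|Q|>0.61$ excludes $\delta\in[0.04,0.1]$. Hence $\delta<0.04$ and $|\xi|<0.935$.

*Step 4: the derivatives.* Differentiate (2.15), and apply Cauchy's estimate to $N-\tilde N$ on a circle of radius $0.06$ about $\xi$. Since $|Q(\xi)|<0.872$, this gives

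$$
|N_\xi|<0.005+2(0.04)(0.872)+(0.04)^2(1.8)+\frac{0.00047}{0.06}<0.09 .
$$

For $k\le9$, the table gives $2^k|\dot e_k|<5.8$. The zeros of $m_k$ lie at distance greater than $1.28$ from $\tau_1$, so $|\dot m_k/m_k|\le(k-1)/1.28$. By induction in (2.13), for $k\ge10$,

$$
2^k|\dot e_k|\le\frac{6\cdot21^2\cdot5.8+3361(k-1)/1.28}{|m_k|}\le0.365\,k\cdot2.4^{10-k}<5.8 .
$$

Summation gives $\sum_{k\ge10}|\dot a_k|\,0.935^{k-2}<0.058$.

Let $G(\xi)=\sum_{k=2}^9\dot a_k\xi^{k-2}$, formed with the tabulated decimals. For $|\xi|\le0.935$, the rounding changes this sum by less than $0.007$, and $\frac12|G''|<21$ by termwise estimation. Moreover,

$$
G(\xi_0)\approx0.0579+0.3281i,\qquad G'(\xi_0)\approx0.678-0.992i .
$$

Since $\dot a_0=\dot a_1=0$, Taylor's formula yields

$$
\frac{|N_\tau|}{|\xi|^2}>0.333-1.21(0.04)-21(0.04)^2-0.007-0.058>0.18>2|N_\xi| .
$$

This proves (b), and with it Theorem 2.4. ∎

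## 3. Conclusions

The large-frequency series for the supratransmission threshold of (1.1) converges for $\Delta\ge3$ but diverges on an interval above the band edge. The conjecture of [3] is therefore false. The amplitudes $A_j$ provide the approximation that the series was expected to give: they enclose the threshold, and their relative error tends to zero superexponentially and uniformly for $\Delta>2$.

We have not determined $\Delta_c$ beyond the bounds $2<\Delta_c<3$. The nearly double zero in (2.15) suggests that two complex turning points collide close to $\tau_1$. If this collision is the singularity of $\beta$ nearest to $t=0$, then $\Delta_c\approx|\tau_1|^{1/2}\approx2.19$. This value is a conjecture and is not proved here.
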